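\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title[A short proof of a conjecture of Hikami]{A short proof of Hikami's conjecture on radial limits of $q$-hypergeometric false theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hikami conjectured that certain $q$-hypergeometric false theta functions tend, at roots of unity, to the values of their own truncations. Lovejoy and Sarma proved this with Bailey pairs. We give a short, self-contained proof that needs only the two $q$-Pascal rules and a Riemann sum, and that evaluates neither the limit nor the truncation.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to give a simple proof of a conjecture of Hikami \cite{Hik}, first established by Lovejoy and Sarma \cite{LS}. Write $(q)_n=(1-q)\cdots(1-q^n)$, and let
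\[
\qbin{n}{k}=\frac{(q)_n}{(q)_k(q)_{n-k}}\qquad(0\le k\le n)
\]
be the Gaussian polynomial, taken to be $0$ for all other integers $k$. For $m\ge2$, $0\le a\le m-2$ and $n\geq 0$, put
\begin{equation}\label{hdef}
h_n(x)=\sum_{n_1,\dots,n_{m-2}\ge0}x^{n_1+\cdots+n_{m-2}}\,q^{n_1^2+\cdots+n_{m-2}^2+n_{a+1}+\cdots+n_{m-2}}\prod_{i=1}^{m-2}\qbin{n_{i+1}+\delta_{i,a}}{n_i},
\end{equation}
where $n_{m-1}=n$. This is a polynomial in $x$ and $q$, equal to $1$ when $m=2$. Hikami's series and its truncation are
\begin{align*}
\widetilde{\Phi}_m^{(a)}(q)&=mq^{\frac{(m-a-1)^2}{4m}}\sum_{n\ge0}(-1)^nq^{\binom{n+1}{2}}h_n(1)\qquad(|q|<1),\\
Y_{m,N}^{(a)}(q)&=\sum_{n=0}^{N-1}(-1)^nq^{\binom{n+1}{2}}h_n(1).
\end{align*}
Fractional powers are fixed by writing $q=e^{2\pi i\tau}$, $q^r=e^{2\pi ir\tau}$ and $\zeta_N^r=e^{2\pi ir/N}$. The limit $q\to\zeta_N^M$ is radial, meaning that $\tau\to M/N$ vertically. Hikami's conjecture is the case $M=1$ of the following result.

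\begin{theorem}[Lovejoy--Sarma \cite{LS}]\label{main}
Let $M$ and $N$ be coprime integers with $N>0$. For all $m\ge2$ and $0\le a\le m-2$,
\[
\lim_{q\to\zeta_N^M}\widetilde{\Phi}_m^{(a)}(q)=\zeta_N^{\frac{M(m-a-1)^2}{4m}}\,Y_{m,N}^{(a)}(\zeta_N^M).
\]
\end{theorem}

Only the outer index $n=n_{m-1}$ is truncated in $Y_{m,N}^{(a)}$. This is the sum that the argument of \cite{LS} produces, although both \cite{Hik} and \cite{LS} print the upper limit $N-1$ on every index. For $a=0$ the two readings agree. For $a\geq1$ the literal reading makes the statement false, already at $N=1$, and we show in Section 3 that it lowers $Y_{m,N}^{(a)}(\zeta_N^M)$ by exactly $a$.

Hikami settled the case $a=0$, $M=1$ through the Kashaev invariant of the torus link $T(2,2m)$. For the general case, Lovejoy and Sarma evaluate each side as a weighted quadratic Gauss sum and then transform one sum into the other. On the left they quote Hikami's formula for the limit, which rests on a false theta identity and an asymptotic expansion in $L$-values of the kind used by Lawrence and Zagier \cite{LZ}. On the right they insert a multisum Bailey pair from \cite{Lov} into the Bailey lemma and apply l'H\^opital's rule. Bailey pairs and Gauss sums have since resolved related conjectures of Hikami \cite{LOS}.

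Our proof avoids both evaluations. If the variable $x$ is kept, then at a primitive $N$th root of unity the series is geometric in blocks of $N$ terms, and so it equals its truncation times $(1-x^N)/(1-x^{mN})$. In the radial limit this factor contributes $1/m$, which cancels the prefactor $m$. To justify the passage to the limit we use the two-variable form of Hikami's false theta identity \cite[Theorem 6]{Hik}, for which we include a short proof. Like Hikami, we derive a $q$-difference equation from the $q$-Pascal rules, but one recurrence replaces his system of equations in $m-1$ variables.

The block argument is adapted from Beliakova and Hikami \cite[proof of Theorem 2.6]{BH}. They used the case $a=0$ of \eqref{hperiod} below, together with a factorization theorem of Willetts \cite{Wil}, to compute the Akutsu--Deguchi--Ohtsuki invariants of the torus knots $T(2,2t+1)$. Linking radial limits to truncated sums by the $q$-Lucas theorem is also the idea behind the $q$-microscope of Guo and Zudilin \cite{GZ}. No result from any of these papers is assumed here.

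Section 2 contains the proof. In Section 3 we comment on the range of summation and recover a closed form for the limit.

\section{Proof of Theorem \ref{main}}
Fix $m$, $a$ and $\zeta=\zeta_N^M$. Working with formal power series in $x$ over $\mathbb{Z}[q]$, set
\[
u_n(x)=(-x)^nq^{\binom{n+1}{2}}h_n(x),\qquad K(x,q)=\sum_{n\ge0}u_n(x),\qquad Y(x,q)=\sum_{n=0}^{N-1}u_n(x).
\]
Consider the transform of sequences
\begin{equation}\label{transform}
(f_n)\longmapsto(g_n),\qquad g_n=\sum_{k\geq 0}\qbin{n}{k}q^{k^2}y^kf_k.
\end{equation}
Summing over $n_1,n_2,\dots$ in turn in \eqref{hdef}, we see that $(h_n)$ is built from the constant sequence $1$ as follows:
\begin{enumerate}
\item[(i)] apply \eqref{transform} $a$ times with $y=x$;
\item[(ii)] shift the index, replacing $(f_n)$ by $(f_{n+1})$;
\item[(iii)] apply \eqref{transform} $m-2-a$ times with $y=qx$.
\end{enumerate}
We prove two lemmas, each by carrying one relation through these steps. The only tool is the pair of $q$-Pascal rules
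\begin{equation}\label{pascal}
\qbin{n+1}{k}=q^k\qbin{n}{k}+\qbin{n}{k-1}=\qbin{n}{k}+q^{n+1-k}\qbin{n}{k-1}.
\end{equation}

\begin{lemma}\label{factor}
We have
\[
K(x,\zeta)=\frac{1-x^N}{1-x^{mN}}\,Y(x,\zeta).
\]
\end{lemma}

\begin{proof}
At $q=\zeta$ we have the following case of the $q$-Lucas theorem:
\[
\qbin{n+N}{k}=\qbin{n}{k}+\qbin{n}{k-N}.
\]
It holds for $n=0$ because $\qbin{N}{k}=0$ for $0<k<N$, and then for all $n$ by the first rule in \eqref{pascal}. Since $y^N=x^N$, it shows that if $f_{n+N}=\lambda f_n$ for all $n$, then $g_{n+N}=(1+\lambda x^N)g_n$ for all $n$. The shift does not change $\lambda$. Starting from $\lambda=1$, we obtain
\begin{equation}\label{hperiod}
h_{n+N}=(1+x^N+\cdots+x^{(m-2)N})\,h_n.
\end{equation}
As $(-1)^N\zeta^{\binom{N+1}{2}}=-1$, this gives $u_{n+N}=-(x^N+\cdots+x^{(m-1)N})u_n$. Summing over $n\geq0$ yields $K-Y=-(x^N+\cdots+x^{(m-1)N})K$, which is the claim.
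\end{proof}

The second lemma is Hikami's identity. Let $\epsilon(j)$ be $1$ if $j\equiv0\pmod m$, $-1$ if $j\equiv a+1\pmod m$, and $0$ otherwise.

\begin{lemma}[Hikami]\label{theta}
We have
\[
K(x,q)=\sum_{j\ge0}\epsilon(j)\,q^{j(j+m-a-1)/m}x^j.
\]
\end{lemma}

\begin{proof}
For $y\in\{x,qx\}$, say that a sequence $(f_n)$ has \emph{type} $(y,c)$ if
\[
f_n(x)-(1-yq^{n+1})f_{n+1}(x)=c\,q^nf_n(q^2x)\qquad\text{for all }n\ge0.
\]
Applied to \eqref{transform}, the two rules in \eqref{pascal} give
\begin{align*}
g_{n+1}&=\sum_{k}\qbin{n}{k}q^{k^2+k}y^k\,(f_k+yq^{k+1}f_{k+1}),\\
g_{n+1}-g_n&=yq^{n+1}\sum_{k}\qbin{n}{k}q^{k^2+k}y^kf_{k+1}.
\end{align*}
Subtracting the second line from $yq^{n+1}$ times the first, we get
\[
g_n-(1-yq^{n+1})g_{n+1}=yq^{n+1}\sum_k\qbin{n}{k}q^{k^2+k}y^k\bigl(f_k-(1-yq^{k+1})f_{k+1}\bigr).
\]
If $(f_n)$ has type $(y,c)$, the right side is $cyq^{n+1}g_n(q^2x)$, so $(g_n)$ has type $(y,qyc)$. Directly from the definition, the constant sequence $1$ has type $(x,qx)$, and the shift turns type $(x,c)$ into type $(qx,qc)$. Hence $(h_n)$ has type $(qx,c)$ with $c=(qx)^{a+1}\cdot q\cdot(q^2x)^{m-2-a}$. That is,
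\[
h_n(x)-(1-xq^{n+2})h_{n+1}(x)=x^{m-1}q^{2m-a-2+n}h_n(q^2x).
\]
Multiplying by $(-1)^nq^{\binom{n+2}{2}}x^{n+1}$ turns this into
\begin{equation}\label{telescope}
u_{n+1}(x)+\bigl(xq^{n+1}u_n(x)-xq^{n+2}u_{n+1}(x)\bigr)=x^mq^{2m-a-1}u_n(q^2x).
\end{equation}
Since $g_0=f_0$ and $g_1=f_0+qyf_1$, steps (i)--(iii) give $u_0=h_0=1+qx+\cdots+(qx)^a$. When \eqref{telescope} is summed over $n\geq0$, the left side telescopes to $K-(1-qx)u_0$, and so
\[
K(x,q)=1-(qx)^{a+1}+x^mq^{2m-a-1}K(q^2x,q).
\]
Thus the coefficient of $x^j$ is as claimed for $j<m$, and it is multiplied by $q^{2j+2m-a-1}$ when $j$ increases by $m$. The claimed coefficients obey the same rule.
\end{proof}

It remains to combine the two lemmas.

\begin{proof}[Proof of Theorem \ref{main}]
For fixed $|q|<1$ the Gaussian polynomials are uniformly bounded, since $(q)_n$ has a nonzero limit. The multisum defining $K(1,q)$ therefore converges absolutely, and we may put $x=1$ in Lemma \ref{theta}.

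Write $K(x,\zeta)=\sum_j\kappa_jx^j$ and $s=(m-a-1)/2$, and let $q=\zeta e^{-mt^2}$ with $t>0$. By Lemma \ref{theta}, in which every power of $q$ that occurs is integral, the coefficient of $x^j$ in $K(x,q)$ is $\kappa_je^{-j(j+2s)t^2}$. Hence
\[
\widetilde{\Phi}_m^{(a)}(q)=\zeta_N^{Ms^2/m}\,m\sum_{j\ge0}\kappa_je^{-(j+s)^2t^2}.
\]
Now write the polynomial $Y(x,\zeta)$ as $\sum_rb_rx^r$. Lemma \ref{factor} says that
\[
\sum_{j\geq0}\kappa_jx^j=\sum_rb_r\sum_{k\ge0}\bigl(x^{r+mNk}-x^{r+mNk+N}\bigr).
\]
With $v_k=(r+s+mNk)t$, it follows that
\[
\widetilde{\Phi}_m^{(a)}(q)=\zeta_N^{Ms^2/m}\sum_rb_rS_r(t),\qquad S_r(t)=m\sum_{k\ge0}\bigl(e^{-v_k^2}-e^{-(v_k+Nt)^2}\bigr).
\]
Let $\phi(v)=2ve^{-v^2}$. By the mean value theorem, $S_r(t)=mNt\sum_k\phi(\xi_k)$ for some $\xi_k\in[v_k,v_{k+1}]$. This is a Riemann sum of mesh $mNt$ for $\int_{v_0}^\infty\phi(v)\,dv=e^{-v_0^2}$, with error at most $mNt\int_0^\infty|\phi'(v)|\,dv$. So $S_r(t)\to1$ as $t\to0$ for each of the finitely many $r$. Since $\sum_rb_r=Y(1,\zeta)=Y_{m,N}^{(a)}(\zeta)$, the theorem follows.
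\end{proof}

\section{Concluding Remarks}
We first justify the comment after Theorem \ref{main} about the range of summation. A nonzero term of the multisum $Y_{m,N}^{(a)}$ has
\[
n_1\le\cdots\le n_a\le n_{a+1}+1,\qquad n_{a+1}\le\cdots\le n_{m-1}\le N-1.
\]
Some index exceeds $N-1$ precisely when $a\geq1$, $n_a=N$ and $n_{a+1}=\cdots=n_{m-1}=N-1$. At $q=\zeta$ we have $\qbin{N}{k}=0$ for $0<k<N$, so such a term survives only if $(n_1,\dots,n_a)=(0,\dots,0,N,\dots,N)$ with at least one entry $N$. There are $a$ of these terms, and each equals $(-1)^{N-1}\zeta^{\binom N2}=1$. Restricting every index to $[0,N-1]$ therefore gives $Y_{m,N}^{(a)}(\zeta)-a$. For example, when $N=1$ the restricted sum is $1$, whereas $\widetilde{\Phi}_m^{(a)}(q)\to a+1$ as $\tau\to0$.

Finally, although the proof did not need a closed form for the limit, one is now easy to obtain. By Lemma \ref{theta} the sequence $(\kappa_j)$ has period $mN$, so Lemma \ref{factor} becomes the polynomial identity
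\[
(1-x^N)\,Y(x,\zeta)=\sum_{j=0}^{mN-1}\kappa_jx^j.
\]
Differentiating at $x=1$ gives a weighted Gauss sum of the kind found in \cite{Hik,LS}:
\[
Y_{m,N}^{(a)}(\zeta_N^M)=-\frac1N\sum_{j=0}^{mN-1}j\,\epsilon(j)\,\zeta_N^{Mj(j+m-a-1)/m}.
\]

\end{document}
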